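\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\olfp}{\overline{\mathbb{F}}_p}
\newcommand{\Prep}{\mathrm{Prep}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\hh}{\widehat{h}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Simultaneously preperiodic points in characteristic $p$]{On simultaneously preperiodic points for polynomials with arbitrary coefficients in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an algebraically closed field of characteristic $p>0$, let $f\in L[X]$ have degree $d\ge2$, and let $\alpha,\beta\in L$. We study the set $\mathrm{Prep}(f;\alpha,\beta)$ of parameters $\lambda$ at which $\alpha$ and $\beta$ are both preperiodic for $f(X)+\lambda$. When the coefficients of $f$ lie in $\overline{\mathbb{F}}_p$, Lee and Nam determined when this set is infinite, first for most binomials and then in general. We remove the hypothesis on the coefficients, and we replace finiteness by a uniform bound. The set is infinite if the triple $(f;\alpha,\beta)$ is isotrivial, or if $f(\beta)-f(\alpha)$ belongs to an explicit group of translation symmetries of $f$. In every other case its size is bounded by a constant depending only on $d$. There is no restriction on $d$, which may be a power of $p$. We also prove a version for parameters of small height and apply it to the colliding orbits problem.
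\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

\subsection{Unlikely intersections in families of polynomials}

In a one-parameter family of maps, a marked point typically becomes preperiodic at countably many parameters. The principle of unlikely intersections predicts that two marked points share only finitely many of these parameters, unless there is a structural reason for them to share more. Baker and DeMarco \cite{BD11} confirmed this for the family $z^d+\lambda$ and two complex numbers $\al,\be$, where the only such reason is the equality $\al^d=\be^d$. Using ideas of DeMarco, Krieger and Ye \cite{DKY22}, Fu \cite{Fu26} then showed that the number of shared parameters is otherwise bounded in terms of $d$.

In characteristic $p$, the problem was taken up by Ghioca \cite{Ghi24}, Ghioca--Hsia \cite{GH24} and Lee--Nam \cite{LN25,LN26}. Their theorems concern families $f(X)+\lambda$ with $f$ defined over a finite field, and they are qualitative. In this paper we prove the analogues of the theorems of Baker--DeMarco and of Fu for every polynomial $f$ over every field of positive characteristic.

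\subsection{Previous results}

Throughout, $L$ is an algebraically closed field of characteristic $p>0$. For $f\in L[X]$ of degree $d\ge2$ and $\al,\be\in L$, put $f_\lambda:=f+\lambda$ and
$$
\Prep(f;\al,\be):=\{\lambda\in L:\al\text{ and }\be\text{ are preperiodic under }f_\lambda\}.
$$
Ghioca \cite{Ghi24} treated $f=X^d$. Ghioca and Hsia \cite{GH24} treated those $f\in\olfp[X]$ whose leading term is dominant in a suitable sense, as it is when $p\nmid d$. For binomials whose other term is dominant, Lee and Nam proved the following.

\begin{thm}\label{thm:LN25}
(\cite[Theorem 1.4]{LN25}) Let $f=c_1X^{d_1}+c_2X^{d_2}$ with $c_1,c_2\in\olfp^*$ and $1\le d_1<d_2$. Write $d_i=p^{\ell_i}s_i$ with $p\nmid s_i$, and suppose that $p^{\ell_2}(s_2-1)<p^{\ell_1}(s_1-1)$. Then $\Prep(f;\al,\be)$ is infinite exactly when $\al,\be\in\olfp$ or $f(\al)=f(\be)$.
\end{thm}

For general $f$, translation symmetries have to be taken into account. Let $E_f$ be the set of $e\in L$ for which there is a sequence $e_0=e,e_1,e_2,\ldots$ in $L$, taking only finitely many values, such that
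$$
f(X+e_n)=f(X)+e_{n+1}\qquad(n\ge0).
$$
We call $f$ \emph{non-additive} if $f-f(0)$ is not an additive polynomial. In that case $f(X+e)-f(X)$ is constant for only finitely many $e$, so the finiteness requirement is automatic. For $f\in\olfp[X]$, the set $E_f$ was introduced in \cite{LN26}, which contains the closest earlier result.

\begin{thm}\label{thm:LN26}
(\cite[Theorem 1.1]{LN26}) Let $f\in\olfp[X]$ be non-additive. Then $\Prep(f;\al,\be)$ is infinite exactly when $\al,\be\in\olfp$ or $f(\be)-f(\al)\in E_f$.
\end{thm}

\subsection{Main results}

We say that the triple $(f;\al,\be)$ is \emph{isotrivial} if there is $a\in L^*$ such that
$$
a\bigl(f(X/a+\al)-f(\al)\bigr)\in\olfp[X]\quad\text{and}\quad a(\be-\al)\in\olfp.
$$
In other words, the family and both points are defined over $\olfp$ after affine changes of the variable and the parameter. For non-additive $f\in\olfp[X]$, this just means $\al,\be\in\olfp$.

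\begin{thm}\label{thm:main}
For every $d\ge2$ there is a constant $C(d)$ with the following property. Let $L$ be an algebraically closed field of any characteristic $p>0$, let $f\in L[X]$ have degree $d$, and let $\al,\be\in L$. Then $\Prep(f;\al,\be)$ is infinite if one of the following holds:
\begin{enumerate}
\item[(a)] $(f;\al,\be)$ is isotrivial;
\item[(b)] $f(\be)-f(\al)\in E_f$.
\end{enumerate}
If neither holds, then $|\Prep(f;\al,\be)|\le C(d)$.
\end{thm}

This contains Theorems \ref{thm:LN25} and \ref{thm:LN26}, and our proof uses neither of them. If $p\nmid d$, then $E_f=\{0\}$. The same is true for a non-additive binomial, as one sees by comparing the highest and the lowest nonconstant terms of the two polynomials $(X+e)^{d_i}-X^{d_i}$. Hence we obtain the following.

\begin{cor}\label{cor:binomial}
Suppose that $p\nmid d$, or that $f=c_1X^{d_1}+c_2X^{d_2}$ is non-additive with $c_1,c_2\in L^*$. If $(f;\al,\be)$ is not isotrivial and $f(\al)\ne f(\be)$, then $|\Prep(f;\al,\be)|\le C(d)$.
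\end{cor}

We deduce Theorem \ref{thm:main} from a statement about small heights. The data $f,\al,\be$ are defined over a finitely generated extension $K$ of $\olfp$. In Section \ref{ss:heights} we recall the canonical heights $\hh_\lambda$ and define a height $h(f;\al,\be)\ge0$, which vanishes precisely for isotrivial triples.

\begin{thm}\label{thm:height}
For every $d\ge2$ there are constants $C(d)$ and $\eta(d)>0$, independent of $p$ and $K$, with the following property. Suppose that $f$ is non-additive of degree $d$ and that neither (a) nor (b) holds. Then at most $C(d)$ parameters $\lambda\in\overline K$ satisfy
$$
\hh_\lambda(\al)+\hh_\lambda(\be)\le\eta(d)\,h(f;\al,\be).
$$
\end{thm}

\begin{rmk}
Let $\tau\in L$ be transcendental over $\olfp$.
\begin{itemize}
\item The set $E_f$ need not lie in $\olfp$. For odd $p$ and $f=(X^p-\tau^{p-1}X)^2+X$, we have $f(X+\tau)=f(X)+\tau$. So $(f;0,\tau)$ satisfies (b) but not (a).
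\item The bound must depend on $d$. Let $q\ge3$ be a power of $p$, $f=X^{q-1}-X$ and $\zeta\in\mathbb{F}_q\setminus\{0,1\}$. For $w\in\mathbb{F}_q$ and $\lambda=w\tau-\tau^{q-1}$, we have $f_\lambda(z\tau)=(w-z)\tau$ for all $z\in\mathbb{F}_q^*$. Taking $w\notin\{1,\zeta\}$ gives $d-1$ elements of the finite set $\Prep(f;\tau,\zeta\tau)$.
\item Our proof uses compactness. It gives no explicit value of $C(d)$, and we do not determine its true order of growth.
\end{itemize}
\end{rmk}

We now describe the method. As in \cite{LN26}, we regard $\ep_n=f_\lambda^n(\be)-f_\lambda^n(\al)$ as a polynomial in $\lambda$ and follow its degree and leading coefficient. The recurrence for these two quantities, and the bound for the leading coefficient by a maximum principle, appear for $f\in\olfp[X]$ in \cite[Section 2]{LN26}. There the nonzero coefficients of $f$ are units at every place, which prevents cancellation and makes the local dynamics explicit. For arbitrary $f$ both features are lost, and we need two new arguments.

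First, we show algebraically that cancellation in the leading terms cannot go on forever unless (b) holds. The tools are approximate roots, used as in Runge's method, and the curves that are periodic for the generic member of the family.

Second, we prove a local rigidity theorem. Suppose that $\al$ and $\be$ have the same local height function at a place where the triple degenerates. Then the leading coefficient of $\ep_n$ has absolute value less than $1$ for large $n$. In the borderline case we count the zeros of $\ep_n$ in small disks exactly, and find that a Hasse derivative of low order would be too large.

The product formula then gives the theorems. To obtain uniformity, we combine a Vandermonde estimate of the kind used by Benedetto \cite{Ben07} with limits of rescaled valued fields along an ultrafilter, a device familiar from degenerations of rational maps \cite{Luo21}.

\subsection{Colliding orbits problem}

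For $\al,\be,\gamma\in L$, let $C_f(\al,\be;\gamma)$ be the set of $\lambda\in L$ such that $f_\lambda^m(\al)=f_\lambda^n(\be)=\gamma$ for some $m,n\ge1$. This set was studied by Asgarli and Ghioca \cite{AG25} for $f=X^d$, and by Lee and Nam \cite{LN25,LN26} for $f\in\olfp[X]$. For arbitrary coefficients we prove the following.

\begin{thm}\label{thm:colliding}
Let $f\in L[X]$ be non-additive, and suppose that $(f;\al,\be)$ is not isotrivial. If $C_f(\al,\be;\gamma)$ is infinite, then $f(\be)-f(\al)\in E_f$. If $E_f=\{0\}$, then $C_f(\al,\be;\gamma)$ is infinite if and only if $f(\al)=f(\be)$.
\end{thm}

\subsection{Outline of the paper}

Section \ref{Sec2} introduces the heights, and settles the additive case and the easy direction of Theorem \ref{thm:main}. Section \ref{Sec3} studies the degrees of the polynomials $\ep_n$, and Section \ref{Sec4} proves the local rigidity theorem. Theorems \ref{thm:height} and \ref{thm:main} are proved in Section \ref{Sec5}, and Theorem \ref{thm:colliding} in Section \ref{Sec6}.

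\section{Dynamics and heights}\label{Sec2}

Choose $a\in L^*$ such that $a^{d-1}$ is the leading coefficient of $f$. Conjugation by $X\mapsto a(X-\al)$ turns $f_\lambda$ into
$$
a\bigl(f(X/a+\al)-f(\al)\bigr)+u,\qquad u=a(\lambda+f(\al)-\al).
$$
It multiplies both $E_f$ and $f(\be)-f(\al)$ by $a$. We may therefore work under the following setup for the rest of the paper.

\begin{setup}\label{setup}
The polynomial $f$ is monic, $f(0)=0$ and $\al=0$. The parameter is denoted by $u$. We put $\ep:=f(\be)$ and, for $n\ge1$,
$$
x_n:=f_u^n(\al),\qquad y_n:=f_u^n(\be),\qquad \ep_n:=y_n-x_n.
$$
\end{setup}

Thus $x_1=u$ and $y_1=u+\ep$. The polynomials $x_n,y_n\in L[u]$ are monic of degree $d^{n-1}$ and depend only on the pair $(f,\ep)$. The triple is isotrivial if and only if $f\in\olfp[X]$ and $\ep\in\olfp$.

\subsection{Canonical heights}\label{ss:heights}

Suppose first that $(f,\ep)$ is defined over an algebraically closed field with a nonarchimedean absolute value. Define
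$$
\rho:=\log\max\bigl(1,|\ep|,\max_{f(z)=0}|z|\bigr),\qquad
G_\al(u):=\lim_{n\to\infty}\frac{\log^+|x_n(u)|}{d^{n-1}},\qquad
G_\be(u):=\lim_{n\to\infty}\frac{\log^+|y_n(u)|}{d^{n-1}}.
$$
If $\log|u|>\rho$, then $|x_n(u)|=|y_n(u)|=|u|^{d^{n-1}}$. If $\log|u|\le\rho$, then $|f_u(z)|=|z|^d$ when $\log|z|>\rho$, and $\log|f_u(z)|\le d\rho$ otherwise. It follows that the limits exist and that
\begin{equation}\label{eq:escape}
\max(\rho,\log|x_n(u)|)=\max(\rho,d^{n-1}G_\al(u)),\qquad
\max(\rho,\log|y_n(u)|)=\max(\rho,d^{n-1}G_\be(u)).
\end{equation}

For a set $\Lambda$ of $N\ge2$ parameters, let $D(\Lambda)$ be the mean of $\log|u-u'|$ over the pairs of distinct elements of $\Lambda$. Let $G_\al(\Lambda)$ and $G_\be(\Lambda)$ be the means of $G_\al$ and $G_\be$ over $\Lambda$.

\begin{lem}\label{lem:vandermonde}
We have $D(\Lambda)\le2G_\al(\Lambda)+C_1\rho/\sqrt N$, where $C_1$ depends only on $d$.
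\end{lem}

\begin{proof}
Write $0\le r<N$ in base $d$ as $r=\sum r_nd^{n-1}$. The polynomial $P_r=\prod x_n^{r_n}$ is monic of degree $r$, and \eqref{eq:escape} gives
$$
\log|P_r(u)|\le(N-1)G_\al(u)+(d-1)(1+\log_dN)\rho.
$$
The determinant of $(P_r(u))_{0\le r<N,\,u\in\Lambda}$ is the Vandermonde determinant of $\Lambda$. Therefore
$$
\binom N2D(\Lambda)\le N(N-1)G_\al(\Lambda)+N(d-1)(1+\log_dN)\rho,
$$
which proves the lemma.
\end{proof}

Now let $K\subset L$ be a finitely generated extension of $\olfp$ over which all the data are defined. A normal projective model of $K$ with an ample class gives a set $\Omega_K$ of nonarchimedean absolute values satisfying the product formula. An element $z\in K$ lies in $\olfp$ if and only if $|z|_v\le1$ for all $v\in\Omega_K$. For a finite extension $K'$ of $K$, we absorb the usual weights into the absolute values in $\Omega_{K'}$, so that sums over all places do not depend on $K'$. For $u\in K'$, put
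$$
h(f;\al,\be):=\sum_{v\in\Omega_{K'}}\rho_v,\qquad
\hh_u(\al):=\frac1d\sum_{v\in\Omega_{K'}}G_{\al,v}(u),\qquad
\hh_u(\be):=\frac1d\sum_{v\in\Omega_{K'}}G_{\be,v}(u).
$$
The last two quantities are the usual canonical heights for $f_u$, and they vanish at preperiodic points. The first vanishes if and only if the triple is isotrivial.

\subsection{The additive case and the exceptional cases}\label{ss:easy}

The next lemma is proved in \cite[Theorem 4.3]{LN26} for $f\in\olfp[X]$. We recall the argument, which works for any coefficients.

\begin{lem}\label{lem:infinite}
For each $\gamma\in L$, there are infinitely many $u\in L$ with $x_n(u)=\gamma$ for some $n\ge1$.
\end{lem}

\begin{proof}
The greatest common divisor of $x_n-\gamma$ and $x_{n+i}-\gamma$ divides $f_u^i(\gamma)-\gamma$, so it has degree at most $d^{i-1}$. Suppose that there are only $s$ parameters as in the lemma. Each of $x_n-\gamma,\ldots,x_{n+s}-\gamma$ then has a root of multiplicity at least $d^{n-1}/s$, and two of these roots coincide. Hence $d^{n-1}/s\le d^{s-1}$, which fails for large $n$.
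\end{proof}

Taking $\gamma=\al$, we see that $\al$ is preperiodic for infinitely many parameters. If $\ep\in E_f$, then the $\ep_n$ are constants lying in a finite set, so $\be$ is preperiodic whenever $\al$ is. If the triple is isotrivial, then both points are preperiodic for every $u\in\olfp$. So $\Prep(f;\al,\be)$ is infinite in cases (a) and (b) of Theorem \ref{thm:main}.

If $f$ is additive, then $\ep_n=f^{n-1}(\ep)$. A single element of $\Prep(f;\al,\be)$ forces this sequence to take finitely many values, so that $\ep\in E_f$. This proves Theorem \ref{thm:main} for additive $f$.

\section{Bounds on the degrees}\label{Sec3}

In this section $f$ is non-additive. Write
$$
f(X+Z)-f(X)=\sum_{i\ge0,\,j\ge1}a_{ij}X^iZ^j,\qquad
\cA:=\{(i,j):a_{ij}\ne0\},\qquad
\varphi(\sigma):=\max_{(i,j)\in\cA}(i+j\sigma),
$$
so that
\begin{equation}\label{eq:rec}
\ep_{n+1}=\sum_{(i,j)\in\cA}a_{ij}x_n^i\ep_n^j.
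\end{equation}
We call $\sigma$ a \emph{corner} if the maximum defining $\varphi(\sigma)$ is attained more than once. If $\sigma<1$ and $(i,j)$ attains the maximum, then $j$ is the largest power of $p$ dividing $i+j$, by Lucas' theorem. So a corner in $(0,1)$ has the form $(i-i')/(j'-j)$, where $j<j'$ are powers of $p$ and $j$ divides $i$ and $i'$. Consequently,
\begin{equation}\label{eq:corner}
\text{the denominator of a corner in }(0,1)\text{ is prime to }p\text{ and less than }d.
\end{equation}

We have $(0,d)\in\cA$, $\varphi(0)\ge1$ and $\varphi(1)=d$. Let $t\in(0,1]$ be the least nonnegative solution of $\varphi(t)=dt$. It is a corner, and $\varphi(\sigma)>d\sigma$ for $\sigma<t$. By \eqref{eq:corner}, we have $t>d^{-2}$, and the interval $(t-d^{-2},t)$ contains no corner. On this interval the maximum is attained by a single pair $((d-J)t,J)$, with $J<d$. Let $c$ be the corresponding coefficient $a_{ij}$. If $d$ is not a power of $p$, then $t=1$ and $J$ is the largest power of $p$ dividing $d$.

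Put $\sigma_n:=\deg\ep_n/d^{n-1}$, with $\deg0=-\infty$. By \eqref{eq:rec},
\begin{equation}\label{eq:sigma}
\sigma_{n+1}\le\varphi(\sigma_n)/d,\quad\text{with equality if }\sigma_n\text{ is not a corner.}
\end{equation}
In particular, $\sigma_n<t$ for all $n$. When $\ep_n\ne0$, let $\ell_n$ be its leading coefficient and let $\kappa_n:=td^{n-1}-\deg\ep_n>0$. If $\sigma_n>t-d^{-2}$, then
\begin{equation}\label{eq:regular}
\kappa_{n+1}=J\kappa_n,\qquad\ell_{n+1}=c\ell_n^J,
\end{equation}
and $\sigma_{n+1}>\sigma_n$, so \eqref{eq:regular} holds for all later indices too. The goal of this section is to reach this range in a bounded number of steps.

\begin{prop}\label{prop:degree}
There is an integer $n_0\ge4$, depending only on $d$, such that $\sigma_{n_0}>t-d^{-2}$ whenever $f$ is non-additive and $\ep\notin E_f$.
\end{prop}

We equip $L(u)$ with the absolute value given by the degree, which is trivial on $L$. If $P$ is a monic polynomial and $\nu$ is a divisor of $\deg P$ prime to $p$, the \emph{approximate $\nu$-th root} of $P$ is the monic polynomial $\widetilde P$ with $P(X)^{1/\nu}=\widetilde P(X)+O(1/X)$.

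\begin{lem}\label{lem:descent}
If $\ep_{n+1}$ is constant, then so is $\ep_n$.
\end{lem}

\begin{proof}
Suppose not. Then $n\ge2$, and $\sigma_n$ is a corner in $(0,1)$ by \eqref{eq:sigma}. In particular, $d\ge3$. By L\"uroth's theorem, $L(x_n,y_n)=L(z)$ for a monic $z\in L[u]$. Write $x_n=P(z)$ and $y_n=Q(z)$, where $P$ and $Q$ are monic of the same degree $e$. Then $e\sigma_n\in\mathbb{Z}$ and $e\mid d^{n-1}$. By \eqref{eq:corner}, some prime $\nu\ne p$ divides both $e$ and $d$. Let $\widetilde P$ and $\widetilde f$ be the approximate $\nu$-th roots of $P$ and $f$.

Take $\nu$-th roots in $L((1/u))$ in the identities
$$
f(y_n)=f(x_n)+\ep_{n+1},\qquad P(z)=f(x_{n-1})+u.
$$
Since $(1-1/\nu)d^{n-1}>1$, the polynomials $\widetilde f(y_n)-\widetilde f(x_n)$ and $\widetilde P(z)-\widetilde f(x_{n-1})$ have negative degree in $u$. Hence both are zero.

Put $b:=[L(X):L(f,\widetilde f)]$. Both $f(y_n)$ and $\widetilde f(y_n)$ lie in $L(x_n)$, so $e=[L(x_n,y_n):L(x_n)]\le b$. On the other hand, let $E:=L(f(x_{n-1}),\widetilde f(x_{n-1}))$. Then $z$ has degree at most $e/\nu$ over $E$, and $u=P(z)-f(x_{n-1})\in E(z)$. Therefore
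$$
b=[L(x_{n-1}):E]\le[L(u):E]\le e/\nu<e,
$$
a contradiction.
\end{proof}

\begin{lem}\label{lem:curve}
Suppose that $d$ is not a power of $p$ and that $\sigma_n\le1-d^{-2}$ for all $n$. Then $\ep_n$ is constant for all large $n$.
\end{lem}

\begin{proof}
Write $d=Js$, where $s\ge2$ and $p\nmid s$. If $f\in L[X^J]$, there is no corner below $1$, so \eqref{eq:sigma} gives $\sigma_n\to1$ unless $\ep=0$. We may thus assume that $f\notin L[X^J]$. We work over an algebraically closed valued extension of $L(u)$ with value group $\mathbb{R}_{>0}$.

\emph{Step 1: the orbit lies on a curve.} Choose $k$ with $J^k<d^{k-2}$. Let $g\in L[u][X]$ be the approximate $s^k$-th root of $f_u^k(X)$; it has degree $J^k$. The $s^k$-th roots of $y_{n+k}$ and $x_{n+k}$ with leading coefficient $1$ differ by an element of absolute value
$$
|x_n|^{J^k}\,|\ep_{n+k}/x_{n+k}|\le|x_n|^{J^k-d^{k-2}}.
$$
So $g(y_n)-g(x_n)\in L[u]$ tends to $0$, and therefore vanishes for large $n$.

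The Zariski closures of the sets $\{(x_n,y_n):n\ge N\}$ stabilize, as $N$ grows, to a union of components of the curve $g(X)=g(Y)$. The map $f_u\times f_u$ permutes these components. Let $(V_i)_{i\in\mathbb{Z}/h\mathbb{Z}}$ be a cycle of them. It suffices to show that each $V_i$ is a line $Y=X+\gamma_i$ with $\gamma_i\in L$. We may assume that no $V_i$ is the diagonal.

\emph{Step 2: the curves have polynomial parametrizations.} The $h$-th iterate induces a finite self-map of degree $d^h$ of the normalization of $V_i$. This map permutes the points at infinity, so it is totally ramified at each of them. Its separable degree is at least $s^h\ge2$. By the Riemann--Hurwitz formula, the normalization is $\mathbb{A}^1$ or $\mathbb{G}_m$. In the second case the self-map is a monomial, and so has inseparable degree $J^h$. The same then holds for $f_u^h$, which contradicts $f\notin L[X^J]$.

Since $\deg g$ is a power of $p$, the function $Y/X$ tends to $1$ at infinity on $V_i$. So the normalization is given by monic polynomials $(P_i,Q_i)$ of the same degree $e_i$, and there are polynomials $\Psi_i$ with
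$$
P_{i+1}\circ\Psi_i=f_u\circ P_i,\qquad Q_{i+1}\circ\Psi_i=f_u\circ Q_i.
$$
The leading coefficient of $\Psi_i$ is a root of unity. Let $R_i:=Q_i-P_i$ have degree $\tau_ie_i$, where $0\le\tau_i<1$, and leading coefficient $\gamma_i$.

In $R_{i+1}\circ\Psi_i=f(P_i+R_i)-f(P_i)$, the coefficient in degree $e_i\varphi(\tau_i)$ is the value at $\gamma_i$ of a nonconstant polynomial over $L$. Either this value is zero, or it is $\gamma_{i+1}$ times a root of unity and $\tau_{i+1}=\varphi(\tau_i)/d>\tau_i$. The first alternative occurs somewhere in the cycle. Going backwards from there, we get $\gamma_i\in L$ for all $i$. In particular, $|\gamma_i|=1$.

\emph{Step 3: the size of $R_i$.} Put $C:=|u|^{1/d}>1$. We claim that $\{|P_i|\le C\}$ is a single disk. For $r>C$, let $n(r)\le e_i$ be the number of disjoint disks making up $\{|P_i|\le r\}$. This set is the preimage of $\{|P_i|\le r^{d^h}\}$ under a polynomial of degree $d^h$. Two disjoint closed disks cannot both have a single disk as preimage. Indeed, after moving the two preimages to disks around $0$ and $1$, we would find that $z^{d^h}-(z-1)^{d^h}$ is constant over the residue field, whereas $d^h$ is not a power of $p$. Hence $n(r)-1\ge2(n(r^{d^h})-1)$. Since $n(r)$ is bounded, it equals $1$ for every $r>C$. Letting $r\to C$ proves the claim.

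The points of $\bigcup V_i$ on the diagonal form a finite invariant set. Their coordinates are thus preperiodic for $f_u$, and have absolute value at most $C$. So the roots of $R_i$, like those of $P_i$, lie in the disk $\{|P_i|\le C\}$, whose radius is $C^{1/e_i}$. It follows that, for $(x,y)\in V_i$,
\begin{equation}\label{eq:size}
|y-x|\le C^{\tau_i}\ \text{ if }|x|\le C,\qquad |y-x|=|x|^{\tau_i}\ \text{ if }|x|>C.
\end{equation}

\emph{Step 4: conclusion.} Suppose that $\tau:=\max_i\tau_i>0$, and choose $i$ with $\tau_{i+1}=\tau$. Let $\zeta\ne1$ be an $s$-th root of unity. The polynomial $Q_i-\zeta P_i$ has a root, so $V_i$ contains a point $(x,\zeta x)$. By \eqref{eq:size}, we have $|x|\le C^\tau<C$. Hence $|f_u(x)|=C^d$, and \eqref{eq:size} for $V_{i+1}$ gives $|f(\zeta x)-f(x)|=C^{d\tau}$. But $f(\zeta X)-f(X)\in L[X]$ has degree less than $d$, so this absolute value is at most $C^{(d-1)\tau}$. This contradiction shows that $R_i=\gamma_i\in L$ for all $i$.
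\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degree}]
Suppose first that $\sigma_n\le t-d^{-2}$ for all $n$. We claim that every $\ep_n$ is constant. If $d$ is not a power of $p$, this follows from Lemmas \ref{lem:curve} and \ref{lem:descent}. If $d$ is a power of $p$, then a positive $\sigma_n$ lies in $\mathbb{Z}[1/p]$, so it is not a corner by \eqref{eq:corner}. By \eqref{eq:sigma}, the sequence would then increase to $t$. This proves the claim. As $x_n$ is nonconstant, we get $f(X+\ep_n)=f(X)+\ep_{n+1}$ for all $n$, so $\ep\in E_f$.

It remains to bound the number of steps. There are finitely many possible values of $t$ for a given $d$; fix one. The coefficients of $\ep_n$ are universal polynomials over $\mathbb{Z}$ in $\ep$ and the coefficients of $f$. Consider the ideal generated, over all $n$, by the coefficients of $\ep_n$ in degrees greater than $(t-d^{-2})d^{n-1}$. By Hilbert's basis theorem, it is generated by those with $n\le n_0$, for some $n_0=n_0(d)\ge4$. So if $\ep\notin E_f$, then $\sigma_n>t-d^{-2}$ for some $n\le n_0$, and hence for $n=n_0$.
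\end{proof}

\section{Bounds on the valuations}\label{Sec4}

Fix a set $\cA$ and an integer $m_0=\deg\ep_{n_0}$ that arise from a pair as in Proposition \ref{prop:degree}. This fixes $t$, $J$ and the numbers $\kappa_n=J^{n-n_0}(td^{n_0-1}-m_0)$ for $n\ge n_0$. The following conditions are chosen so as to survive passage to a limit.

\begin{setup}\label{setup:local}
The field $\bK$ is complete, algebraically closed and nonarchimedean, with value group $\mathbb{R}_{>0}$. Its absolute value is trivial on the prime field, and characteristic $0$ is allowed. The pair $(f,\ep)$ is defined over $\bK$, with $f$ monic of degree $d$ and $f(0)=0$, and
$$
\rho=1,\qquad a_{ij}=0\ \text{ for }(i,j)\notin\cA,\qquad\deg\ep_{n_0}\le m_0,\qquad G_\al=G_\be=:G.
$$
We write $c:=a_{(d-J)t,J}$, and $\ell$ for the coefficient of $u^{m_0}$ in $\ep_{n_0}$.
\end{setup}

\begin{thm}\label{thm:local}
Under Setup \ref{setup:local}, assume that $\ell\ne0$. Then $|c\ell^{J-1}|\le1$, and if equality holds, then $|\ell|<1$.
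\end{thm}

In the rest of this section we assume, as we may, that $c\ne0$. Then $\ell_{n_0}=\ell$, and \eqref{eq:regular} holds for all $n\ge n_0$.

\subsection{The tree of parameter disks}

For a closed disk $B\subset\bK$, let $r(B)$ be the logarithm of its radius. For a nonzero $P\in\bK[u]$, let $\|P\|_B$ be the supremum of $|P|$ on $B$, and let $N(P,B)$ be the number of roots of $P$ in $B$, with multiplicity. The norm $\|\cdot\|_B$ is multiplicative. As $B$ grows, $\log\|P\|_B$ is a convex piecewise affine function of $r(B)$ with right derivative $N(P,B)$.

Let $g>0$. By \eqref{eq:escape}, whenever $d^{n-1}g\ge1$ we have
$$
\{G\le g\}=\{\log|x_n|\le d^{n-1}g\}=\{\log|y_n|\le d^{n-1}g\}.
$$
This set is a finite disjoint union of closed disks, which we call the \emph{$g$-disks}. For a $g$-disk $B$, write $G(B):=g$. Then $\log\|x_n\|_B=\log\|y_n\|_B=d^{n-1}g$. As $g$ varies, these disks form a tree under inclusion, and we measure lengths in it by $r$. For $g\ge1$ the only $g$-disk is $\{\log|u|\le g\}$. The right derivative of $G(B)$ with respect to $r(B)$ is
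$$
\mu(B):=N(x_n,B)/d^{n-1}\qquad(d^{n-1}G(B)\ge1).
$$
For each $g$, the masses $\mu(B)$ of the $g$-disks add up to $1$. Let $\mu_{\min}(g)$ be the least of them. Then
\begin{equation}\label{eq:mass}
\mu_{\min}(d^{1-n})\ge d^{1-n}\qquad(n\ge1).
\end{equation}
We write $B\vee B'$ for the smallest closed disk containing $B$ and $B'$.

\begin{lem}\label{lem:max}
Let $P\ne0$ be a polynomial, let $\delta\ge\deg P$, and put $F(B):=\log\|P\|_B-\delta G(B)$.
\begin{enumerate}
\item[(a)] If $\delta=\deg P$ and $P$ has leading coefficient $b$, then $\sum_{G(B)=g}\mu(B)F(B)\ge\log|b|$ for all $g>0$.
\item[(b)] Let $0<g'\le g\le1$ and let $B$ be a $g$-disk. There is a probability measure $\omega$ on the $g'$-disks such that
$$
F(B)\le\sum_{B'}\omega(B')F(B'),\qquad\sum_{B'}\omega(B')G(B\vee B')\le g\bigl(1+\log(1/g)\bigr).
$$
\item[(c)] For $0<g'\le1$, the maximum of $F$ over the disks with $G(B)\ge g'$ is attained at a $g'$-disk.
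\end{enumerate}
\end{lem}

\begin{proof}
The sum in (a) is continuous in $g$, has right derivative $\sum N(P,B)-\delta\le0$, and equals $\log|b|$ for large $g$. This proves (a).

For (b), consider the finite tree of disks with $g'\le G\le1$. Its leaves are the $g'$-disks. At a branch point, the masses of the lower branches add up to the mass of the disk, while their numbers of roots of $P$ add up to at most that of the disk. So $G$ is harmonic except at the leaves and the top vertex. Moreover, $F$ is subharmonic, in the sense that its outgoing slopes have nonnegative sum, except at the leaves. At the top vertex this uses $\delta\ge\deg P$. The first inequality therefore holds for the harmonic measure $\omega$ of the leaves seen from $B$.

Let $g\le\gamma\le1$, and let $B_\gamma$ be the $\gamma$-disk containing $B$. On the subtree below $B_\gamma$, the maximum principle bounds the harmonic measure of the leaves outside $B_\gamma$ by $G/\gamma$. Hence $\omega\{B':G(B\vee B')>\gamma\}\le g/\gamma$. Integrating over $\gamma$ gives the second inequality.

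Finally, (c) follows from (b), because $F$ is nonincreasing along the ray $G\ge1$.
\end{proof}

We write $P^{[j]}$ for the $j$-th Hasse derivative, so that $P(u+z)=\sum_jP^{[j]}(u)z^j$.

\begin{lem}\label{lem:hasse}
Let $j\ge1$, and let $P$ be $x_n^{[j]}$ or $y_n^{[j]}$. Then $\deg P\le td^{n-1}$, and every $d^{-n-1}$-disk $B'$ satisfies
$$
\log\|P\|_{B'}+j\,r(B')\le-\frac1{d-1}.
$$
\end{lem}

\begin{proof}
We treat $x_n$; the proof for $y_n$ is the same. Give $u$ weight $1$ and $z$ weight $t$. Since $\varphi(t)=dt$, induction shows that $x_n(u+z)-x_n(u)$ has weighted degree at most $td^{n-1}$. This gives the bound on $\deg P$.

We have $G_\be(0)=G_\al(0)=0$, so the orbit of $\ep$ under $f$ is bounded. As $\rho=1$, some root $z_0$ of $f$ must satisfy $\log|z_0|=1$. Also $0$ is a root of $f$. Now let $E$ be a closed disk contained in $\{\log|X|\le1\}$, and suppose that it contains a point $x$ with $\log|f(x)|\le1$. The polynomials $z_0^{-d}(f(z_0X)-f(x))$ and $z_0^{-d}f(z_0X)$ have the same reduction, which vanishes at $0$ and $1$. So $f-f(x)$ has at most $d-1$ roots with $\log|X-x|<1$. It follows that
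$$
r(f(E))=\log\|f-f(x)\|_E\ge d-(d-1)(1-r(E))=1+(d-1)r(E).
$$

On $B'$ we have $\log|x_i|\le1$ for $i\le n+2$. Put $r_i:=r(x_i(B'))\le1$, so that $r_1=r(B')$. Since $f(x_i)=x_{i+1}-u$, we obtain
$$
1+(d-1)r_i\le\max(r_{i+1},r_1)\qquad(i\le n+1).
$$
Hence $r_i\le0$ for $i\le n+1$, and then $r_n\le-1/(d-1)$. Cauchy's estimate gives $\log\|x_n^{[j]}\|_{B'}+j\,r(B')\le r_n$, which completes the proof.
\end{proof}

\subsection{Local absolute values of \texorpdfstring{$\ep_n$}{epsilon n}}

For $n\ge n_0$, put
$$
g_n:=d^{4-n},\qquad\theta_n:=\kappa_ng_n=O\bigl((J/d)^n\bigr).
$$
For a disk $B$ of the tree, define
$$
W_n(B):=\log\|\ep_n\|_B-td^{n-1}G(B),\qquad
F_n(B):=W_n(B)+\kappa_nG(B).
$$
Thus $F_n$ is the function of Lemma \ref{lem:max} for $P=\ep_n$ and $\delta=\deg\ep_n$. On the $d^{1-n}$-disks we have $\log\|\ep_n\|_B\le1$. So Lemma \ref{lem:max}(c) gives
\begin{equation}\label{eq:crude}
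W_n(B)\le F_n(B)\le1\qquad(G(B)\ge g_n).
\end{equation}

To compare $W_{n+1}$ with $W_n$, put
$$
\psi(w):=\max_{i+jt=dt}(\log|a_{ij}|+jw).
$$
This function is strictly increasing, and $\psi(w)\ge dw$. We call $w$ \emph{regular} if the maximum is attained only once. Every pair in $\cA$ with $i+jt\ne dt$ satisfies $i+jt\le dt-1/d$ and $\log|a_{ij}|\le d$. Suppose that $G(B)\ge g_n$ and write $w=W_n(B)$. Then \eqref{eq:rec} gives
\begin{equation}\label{eq:step}
W_{n+1}(B)\le\max\bigl(\psi(w),\ d-d^{n-2}G(B)+\max(w,dw)\bigr).
\end{equation}
Moreover, $W_{n+1}(B)=\psi(w)$ if $w$ is regular and the first entry of the maximum exceeds the second. Since $d^{n-2}G(B)\ge d^2$, this is the case for every regular $w>-1/d$.

\begin{lem}\label{lem:upper}
If $n\ge n_0$ and $G(B)\ge g_n$, then $W_n(B)\le0$ and $F_n(B)\le\theta_n$. Moreover, $\log|\ell_n|\le\theta_n$.
\end{lem}

\begin{proof}
Suppose that $W_n(B)>0$. As $B$ grows, $W_n(B)$ varies continuously and tends to $-\infty$. Only countably many numbers have a non-regular point in their forward orbit under $\psi$. So, after enlarging $B$, we may assume that $w=W_n(B)$ is positive and that its whole orbit is regular. Then $W_m(B)=\psi^{m-n}(w)\ge d^{m-n}w$ for all $m\ge n$, which contradicts \eqref{eq:crude}.

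Hence $W_n\le0$, and so $F_n\le\theta_n$ on the $g_n$-disks. The other assertions follow from parts (c) and (a) of Lemma \ref{lem:max}.
\end{proof}

\begin{lem}\label{lem:exact}
Assume that $|c|=|\ell|=1$. Then, for all large $n$, every $g_n$-disk $B$ satisfies
$$
F_n(B)=0,\qquad N(\ep_n,B)=\mu(B)\deg\ep_n.
$$
\end{lem}

\begin{proof}
We have $|\ell_n|=1$ for all $n\ge n_0$. By Lemma \ref{lem:max}(a), some $g_n$-disk has $W_n\ge-\theta_n$. So any given regular $w\in(-1/d,0)$ is a value of $W_n$ on $\{G\ge g_n\}$ once $n$ is large. Then $\psi(w)$ is a value of $W_{n+1}$, and $\psi(w)\le0$ by Lemma \ref{lem:upper}. Letting $w\to0$, we find that $|a_{ij}|\le1$ whenever $i+jt=dt$. Such pairs in $\cA$ have $j\ge J$, and $|c|=1$. Therefore every $w<0$ is regular, with $\psi(w)=Jw$.

Take $n$ so large that $\kappa_{m+1}\le d^{m-2}/8$ for all $m\ge n$, and let $B$ be a $g$-disk with $g>g_n$. For $m\ge n$, Lemmas \ref{lem:upper} and \ref{lem:max}(a) give
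$$
-\theta_m/\mu(B)\le F_m(B)\le\theta_m.
$$
In particular, $F_m(B)\to0$ and $W_m(B)\le\kappa_m(g_m-g)<0$.

Suppose that $m\ge n$ and $|F_{m+1}(B)|\le1$. Since $d^{m-2}g\ge d^2$, we have
$$
W_{m+1}(B)\ge-1-\tfrac18d^{m-2}g>d-d^{m-2}g.
$$
So in \eqref{eq:step} for the index $m$, the first entry exceeds the second. It follows that $W_{m+1}(B)=JW_m(B)$, that is, $F_{m+1}(B)=JF_m(B)$. Descending induction now gives $|F_n(B)|\le|F_m(B)|$ for all large $m$, whence $F_n(B)=0$.

Thus $F_n$ vanishes on $\{G>g_n\}$. Taking its limit and its right derivative at a $g_n$-disk gives the two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By \eqref{eq:regular}, we have $|\ell_{n+1}/\ell_n|=|c\ell^{J-1}|^{J^{n-n_0}}$. By Lemma \ref{lem:upper}, we have $\limsup|\ell_n|\le1$. Hence $|c\ell^{J-1}|\le1$. Suppose that equality holds and that $|\ell|\ge1$. Then $|\ell_n|=|\ell|$ for all $n\ge n_0$, so $|\ell|=|c|=1$, and Lemma \ref{lem:exact} applies.

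Let $n$ be large, and let $B$ be a $g_n$-disk of least mass. The positive integers $N(x_n,B)$ and $N(\ep_n,B)$ satisfy
$$
t\,N(x_n,B)-N(\ep_n,B)=\kappa_n\mu(B)>0.
$$
Let $j$ be the largest power of $\operatorname{char}\bK$ dividing both of them, with $j=1$ in characteristic $0$. The denominator of $t$ is at most $d$, so
\begin{equation}\label{eq:j}
j\le d\kappa_n\,\mu_{\min}(g_n).
\end{equation}

By Lucas' theorem, $\binom{N(Q,B)}{j}\ne0$ in $\bK$ for $Q=x_n$ or for $Q=\ep_n$. In the expansion of $Q$ about a point of $B$, the term of degree $N(Q,B)$ has norm $\|Q\|_B$. Therefore
$$
\log\|Q^{[j]}\|_B+j\,r(B)\ge\log\|Q\|_B\ge td^{n-1}g_n-\theta_n.
$$
Since $\ep_n^{[j]}=y_n^{[j]}-x_n^{[j]}$, the same lower bound holds with $Q^{[j]}$ replaced by some $P\in\{x_n^{[j]},y_n^{[j]}\}$.

Apply Lemma \ref{lem:max}(b) to this $P$, with $\delta=td^{n-1}$ and $g'=g_{n+5}=d^{-n-1}$. We have just shown that $F(B)\ge-\theta_n-j\,r(B)$. Lemma \ref{lem:hasse} gives $F(B')\le-1/(d-1)-j\,r(B')$ for every $g'$-disk $B'$. Hence
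$$
\frac1{d-1}-\theta_n\le j\sum_{B'}\omega(B')\bigl(r(B)-r(B')\bigr).
$$
Above $B'$, the slope of $G$ with respect to $r$ is at least $\mu_{\min}(g_{n+5})$. So
$$
r(B)-r(B')\le r(B\vee B')-r(B')\le\frac{G(B\vee B')}{\mu_{\min}(g_{n+5})}.
$$
Combining these inequalities with \eqref{eq:j} and the second inequality of Lemma \ref{lem:max}(b), we obtain
$$
\frac1{d-1}-\theta_n\le d\,\theta_n(1+n\log d)\,\frac{\mu_{\min}(g_n)}{\mu_{\min}(g_{n+5})}.
$$
Since $n\theta_n\to0$, it follows that $\mu_{\min}(g_{n+5})/\mu_{\min}(g_n)\to0$. So $\mu_{\min}(g_n)$ decays faster than any exponential in $n$. This contradicts \eqref{eq:mass}.
\end{proof}

\section{Proof of the main theorems}\label{Sec5}

\subsection{Limits of valued fields}

Let $(\bK_M)$ be a sequence of algebraically closed fields with nontrivial nonarchimedean absolute values, each trivial on the prime field. Fix a nonprincipal ultrafilter on the set of indices. For a bounded sequence $(z_M)\in\prod\bK_M$, let $|(z_M)|$ be the limit of $|z_M|$ along the ultrafilter. The bounded sequences, modulo those of absolute value $0$, form a field $\bK$ of the kind required in Setup \ref{setup:local}.

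A sequence of pairs $(f,\ep)$ with $\rho=1$ has a limit over $\bK$, again with $\rho=1$. Polynomial identities over $\mathbb{Z}$ among $\ep$ and the coefficients of $f$ pass to the limit. So does the equality $G_\al=G_\be$. Indeed, by \eqref{eq:escape} it says that $\max(1,\log|x_n(u)|)=\max(1,\log|y_n(u)|)$ for all $n$ and $u$.

\begin{lem}\label{lem:theta}
Given $\cA$ and $m_0$, there is an integer $A\ge1$ such that $\Theta:=\ell\,(c\ell^{J-1})^A$ satisfies $|\Theta|<1$ for every field and pair as in Setup \ref{setup:local}.
\end{lem}

\begin{proof}
Otherwise, for each $A$ there is a pair with $|\ell|\,|c\ell^{J-1}|^A\ge1$. By Theorem \ref{thm:local}, it satisfies $|c\ell^{J-1}|\le1$, and so $|\ell|\ge1$. As $\rho=1$, the numbers $|\ell|$ are bounded, so $|c\ell^{J-1}|\to1$ as $A\to\infty$. The limit pair has $|c\ell^{J-1}|=1$ and $|\ell|\ge1$, which contradicts Theorem \ref{thm:local}.
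\end{proof}

\begin{lem}\label{lem:capacity}
Let $(f,\ep)$ be defined over a complete, algebraically closed, nontrivially valued nonarchimedean field. Suppose that for every $N\ge2$ there is a set $\Lambda$ of $N$ common zeros of $G_\al$ and $G_\be$ with $D(\Lambda)\ge0$. Then $G_\al=G_\be$.
\end{lem}

\begin{proof}
By \eqref{eq:escape}, $G_\al$ is the uniform limit of $d^{1-n}\max(\rho,\log|x_n|)$. So it extends to a continuous subharmonic function on the Berkovich affine line. This function is harmonic off its compact zero set $\mathcal{M}_\al$ and equals $\log|u|$ near infinity. It is therefore the Green's function of $\mathcal{M}_\al$, and $\mathcal{M}_\al$ has capacity $1$ \cite[Lemma 2.5]{BD11}. The same holds for $\be$.

The capacity of a compact set equals its transfinite diameter, and a compact set of positive capacity has a unique equilibrium measure \cite[Chapters 6 and 7]{BR10}. By hypothesis, $\mathcal{M}_\al\cap\mathcal{M}_\be$ has transfinite diameter at least $1$. So its equilibrium measure is also that of $\mathcal{M}_\al$ and that of $\mathcal{M}_\be$. The two Green's functions therefore agree.
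\end{proof}

\subsection{The global argument}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Suppose that the theorem fails in degree $d$. Then for every integer $M\ge3$ there are a triple satisfying the hypotheses and a set $\Lambda$ of $M^4$ parameters such that
$$
\hh_u(\al)+\hh_u(\be)\le M^{-3}h\quad(u\in\Lambda),\qquad\text{where }h:=h(f;\al,\be)>0.
$$
The field $K$ and its characteristic may depend on $M$. We enlarge $K$ so that it contains $\Lambda$.

Proposition \ref{prop:degree} applies to each of these triples. After passing to an infinite set of values of $M$, we may assume that $\cA$ and $m_0=\deg\ep_{n_0}$ do not depend on $M$. Take $A$ as in Lemma \ref{lem:theta}, and put $\Theta:=\ell_{n_0}(c\ell_{n_0}^{J-1})^A\in K^*$. This is a fixed polynomial over $\mathbb{Z}$ in $\ep$ and the coefficients of $f$. So there is a constant $C_2$, independent of $M$, such that
\begin{equation}\label{eq:thetabound}
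\log|\Theta|_v\le C_2\rho_v\qquad(v\in\Omega_K).
\end{equation}

For $\Lambda'\subseteq\Lambda$ with $|\Lambda'|\ge2$, define
$$
\Delta_v(\Lambda'):=D_v(\Lambda')-M\bigl(G_{\al,v}(\Lambda')+G_{\be,v}(\Lambda')\bigr).
$$
By Lemma \ref{lem:vandermonde},
\begin{equation}\label{eq:delta}
\Delta_v(\Lambda')\le\frac{C_1\rho_v}{\sqrt{|\Lambda'|}}-(M-2)\bigl(G_{\al,v}(\Lambda')+G_{\be,v}(\Lambda')\bigr).
\end{equation}
The product formula, applied to $\Theta$ and to the differences of elements of $\Lambda$, gives
$$
\sum_{v\in\Omega_K}\bigl(M\Delta_v(\Lambda)+\log|\Theta|_v\bigr)\ge-\frac{d}{M}\,h=-\frac dM\sum_{v\in\Omega_K}\rho_v.
$$
By \eqref{eq:thetabound} and \eqref{eq:delta}, the terms on the left with $\rho_v=0$ are nonpositive. Hence there is a place $v$ with $\rho_v>0$ and
$$
M\Delta_v(\Lambda)+\log|\Theta|_v\ge-d\rho_v/M.
$$
Extend $|\cdot|_v$ to $\overline K$, and raise it to a power so that $\rho_v=1$. Since $\Delta_v(\Lambda)\le C_1M^{-2}$ and $\log|\Theta|_v\le C_2$, we obtain
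\begin{equation}\label{eq:chosen}
\log|\Theta|_v\ge-\frac{C_1+d}{M},\qquad\Delta_v(\Lambda)\ge-\frac{C_2+d}{M}.
\end{equation}

Now pass to the limit of these valued fields and pairs as $M\to\infty$. By \eqref{eq:chosen}, the limit pair has $|\Theta|\ge1$. We show that it has $G_\al=G_\be$.

Fix $N\ge2$. For large $M$, the number $\Delta_v(\Lambda)$ is the mean of $\Delta_v(\Lambda')$ over the $N$-element subsets $\Lambda'$ of $\Lambda$. So one of them satisfies $\Delta_v(\Lambda')\ge-(C_2+d)/M$. In particular, $D_v(\Lambda')\ge-(C_2+d)/M$. By \eqref{eq:delta}, the values of $G_{\al,v}$ and $G_{\be,v}$ on $\Lambda'$ tend to $0$. By \eqref{eq:escape}, the elements of $\Lambda'$ are bounded, and each of their $N$ limits satisfies $\log|x_n|\le1$ and $\log|y_n|\le1$ for all $n$. These limits are thus common zeros of $G_\al$ and $G_\be$, and the product of their mutual distances is at least $1$. Lemma \ref{lem:capacity} now gives $G_\al=G_\be$.

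The limit pair therefore satisfies Setup \ref{setup:local}, and Lemma \ref{lem:theta} gives $|\Theta|<1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The additive case, and the infinitude of $\Prep(f;\al,\be)$ in cases (a) and (b), were proved in Section \ref{ss:easy}. In the remaining case Theorem \ref{thm:height} applies. Every $u\in\Prep(f;\al,\be)$ is algebraic over $K$ and satisfies $\hh_u(\al)=\hh_u(\be)=0$. Hence there are at most $C(d)$ such parameters.
\end{proof}

\section{Colliding orbits problem}\label{Sec6}

As in \cite{AG25}, the point is that a late collision forces both canonical heights to be small.

\begin{proof}[Proof of Theorem \ref{thm:colliding}]
We work under Setup \ref{setup}, and choose $K$ so that it contains $\gamma$. Put
$$
H:=h(f;\al,\be)+\sum_{v\in\Omega_K}\log^+|\gamma|_v.
$$
Suppose that $x_m(u)=y_n(u)=\gamma$. Then $u\in\overline K$. At each place $v$, the local canonical height of $\gamma$ for $f_u$ is at most $\max(\rho_v,\log|\gamma|_v,\frac1d\log|u|_v)$. Also, $\log|u|_v\le\rho_v+G_{\al,v}(u)$ by \eqref{eq:escape}. Summing over $v$ gives
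$$
d^m\hh_u(\al)=d^n\hh_u(\be)=\hh_u(\gamma)\le H+\hh_u(\al).
$$
Hence $\hh_u(\gamma)\le2H$, and so
$$
\hh_u(\al)+\hh_u(\be)\le2H(d^{-m}+d^{-n}).
$$

Only finitely many parameters have $\min(m,n)$ below a given bound. Since $h(f;\al,\be)>0$, all but finitely many elements of $C_f(\al,\be;\gamma)$ satisfy the inequality of Theorem \ref{thm:height}. If this set is infinite, we conclude that $\ep\in E_f$. Conversely, if $f(\al)=f(\be)$, then $x_n=y_n$ for all $n$, and the set is infinite by Lemma \ref{lem:infinite}.
\end{proof}

\end{document}
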